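# Lerner's theorem on modular inequalities via the arithmetic–harmonic mean inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerner proved that the maximal operator satisfies the modular inequality in $L^{p(\cdot)}(\mathbb R^n)$ only when $p$ is constant. We prove this with one chain of inequalities. Testing on $t^{1/p(\cdot)}\chi_B$ shows that the arithmetic mean of $p$ over any ball $B$ is at most its harmonic mean. The same chain proves Lerner's theorem for singular integrals, and extends it to every operator in his class that is not a multiple of the identity, with no further nondegeneracy assumption.

## 1. Statements and earlier work

Let $p:\mathbb R^n\to[1,\infty)$ be measurable, with essential infimum $p_-$ and essential supremum $p_+$. Except in §4.2 we assume $1<p_-\le p_+<\infty$. Then $L^{p(\cdot)}$ consists of the measurable $f$ with $\int|f|^p<\infty$. An operator $R$ satisfies the *modular inequality* if there is a constant $c$ such that

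$$
\int_{\mathbb R^n}|Rf(x)|^{p(x)}\,dx\le c\int_{\mathbb R^n}|f(x)|^{p(x)}\,dx
\qquad\text{for all } f\in L^{p(\cdot)}. \tag{1}
$$

Write $\langle g\rangle_S=|S|^{-1}\int_S g$. Balls are open, and $Mf(x)=\sup_{B\ni x}\langle|f|\rangle_B$ is the Hardy–Littlewood maximal operator.

**Theorem 1** (Lerner [6, Theorem 1.1]). *The operator $M$ satisfies (1) if and only if $p$ is constant almost everywhere.*

A *singular integral* is an operator $Tf=K*f$, where $K$ is a tempered distribution with $\widehat K\in L^\infty$ that agrees away from the origin with a function satisfying

$$
|K(x)|\le \frac{C}{|x|^{n}},\qquad
|K(x)-K(x-y)|\le \frac{C|y|}{|x|^{n+1}}\quad\text{for }|y|<|x|/2 .
$$

In particular, $K$ is continuous away from the origin. If $f$ is bounded and compactly supported, then $Tf(x)=\int K(x-y)f(y)\,dy$ for almost every $x$ outside the support of $f$.

**Theorem 2.** *Let $T$ be a singular integral that is not a scalar multiple of the identity. Then $T$ satisfies (1) if and only if $p$ is constant almost everywhere.*

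Lerner [6, Theorem 1.2] proved this under the stronger assumption that $|K(su_0)|\ge c'|s|^{-n}$ for some $c'>0$, some unit vector $u_0$ and all real $s\ne0$. That assumption excludes, for example, all compactly supported kernels. The exception in Theorem 2 is necessary, because $\lambda I$ satisfies (1) with $c=\max(1,|\lambda|)^{p_+}$.

The "if" directions are the classical theorems that $M$ and $T$ are bounded on $L^q(\mathbb R^n)$ for every constant $1<q<\infty$ [7, Chapter I]. We quote these, as Lerner does. Only the "only if" directions need proof.

### Earlier proofs

Lerner shows that (1) puts the weights $t^{p(\cdot)}$ in the Muckenhoupt class $A_\infty$ uniformly in $t>0$. He then applies the characterization of $A_\infty$ by the reverse Jensen inequality.

The simplest earlier proofs of Theorem 1 that I know avoid weights. They are due to Izuki, Nakai and Sawano [3, Theorem 5.1] and, in a more general setting, to Cruz-Uribe, Di Fratta and Fiorenza [1, §2]. As given in [1], the argument is by contradiction and has four steps:

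1. Localize to a cube on which $p$ is not constant.
2. Choose thresholds $\alpha<\beta$ and subsets $E\subset\{p\le\alpha\}$ and $F\subset\{p\ge\beta\}$ of the cube, both of positive measure.
3. For $f=t\chi_E$ and sufficiently large $t$, bound the left side of (1) below by a multiple of $t^\beta$, by integrating over $F$.
4. Bound the right side above by a multiple of $t^\alpha$.

This method has also been applied to Bergman projections [4] and to approximate identities [5, §3.4]. For singular integrals I know of no proof other than Lerner's.

### What is new

We replace $t\chi_E$ by the function whose $p$-th power is $t\chi_B$, where $B$ is an arbitrary ball.

- **For Theorem 1**, the right side of (1) is then exactly $ct|B|$, and Jensen's inequality bounds the left side. There is no cube to find, no threshold to choose and no level set to extract. No weight theory or convergence theorem is used.
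- **For Theorem 2**, the same computation on a translated ball suffices. It replaces Lerner's two estimates between a pair of balls and his use of $A_\infty$, and it needs only one point where the kernel is nonzero.
- **The proof gives more.** It applies unchanged to the smaller *geometric* maximal operator, for which no argument using only the test functions $t\chi_E$ can succeed (§4.1).

To my knowledge, this proof and the two strengthenings are new. Several ingredients are familiar. Varying an amplitude $t$ goes back to [6]. The harmonic mean of $p$, and Jensen's inequality for $t^{1/p}$, are standard in estimates for norms of characteristic functions [2, §4.5]. Translated balls are used in [6] and [7, Chapter V]. Local positivity of the real part of a kernel, followed by a connectedness argument, is used in [4].

## 2. Proof of Theorem 1

The only tool is Jensen's inequality for the exponential. For $s>0$, a real $g\in L^\infty(S)$ and $0<|S|<\infty$,

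$$
s^{\langle g\rangle_S}\le\langle s^{g}\rangle_S. \tag{J}
$$

This follows by averaging $e^u\ge1+u$ with $u=(g-\langle g\rangle_S)\log s$.

**Proof.** Assume that $M$ satisfies (1). Fix a ball $B$, take all averages over $B$, and put $m=\langle 1/p\rangle>0$. For $t>0$ let

$$
f=t^{1/p}\chi_B .
$$

Then $\int f^p=t|B|$, and (J) gives $Mf\ge\langle f\rangle\ge t^m$ on $B$. By (J) and (1),

$$
t^{m\langle p\rangle}\le\langle t^{mp}\rangle\le\langle (Mf)^p\rangle\le c\,t . \tag{2}
$$

Letting $t\to\infty$ gives $m\langle p\rangle\le1$. Thus the arithmetic mean of $p$ is at most its harmonic mean. This forces $p=1/m$ almost everywhere on $B$, since

$$
\Big\langle \frac{(mp-1)^2}{p}\Big\rangle=m\big(m\langle p\rangle-1\big)\le0 . \tag{3}
$$

As $B$ is arbitrary, $p$ is constant almost everywhere. ∎

## 3. Proof of Theorem 2

Assume that $T$ satisfies (1). There is a point $h\ne0$ with $K(h)\ne0$. Otherwise $K$ would be supported at the origin, so $\widehat K$ would be a bounded polynomial, hence constant, and $T$ would be a multiple of the identity. (Under Lerner's hypothesis, simply take $h=u_0$.)

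Multiplying $T$ by a constant of modulus one, we may assume $K(h)>0$. By continuity there is $0<r<|h|/2$ such that $\operatorname{Re}K(z)\ge K(h)/2$ whenever $|z-h|<2r$.

Let $B$ be any ball of radius $r$. As before, put $m=\langle1/p\rangle_B$ and $f=t^{1/p}\chi_B$. The ball $B+h$ does not meet $\overline B$, and $|(x-y)-h|<2r$ for $x\in B+h$ and $y\in B$. Hence, with $\delta=K(h)|B|/2$,

$$
|Tf(x)|\ge\int_B\operatorname{Re}K(x-y)\,f(y)\,dy\ge\delta\langle f\rangle_B\ge\delta t^m
\qquad\text{for a.e. }x\in B+h .
$$

For any set $V\subset B+h$ of positive measure, the chain (2) becomes

$$
(\delta t^m)^{\langle p\rangle_V}
\le\big\langle(\delta t^m)^{p}\big\rangle_V
\le\big\langle|Tf|^p\big\rangle_V
\le c\,t\,\frac{|B|}{|V|}.
$$

So $t^{m\langle p\rangle_V-1}$ is bounded for $0<t<\infty$, which means that $\langle p\rangle_V=1/m$. Since $V$ is arbitrary, $p=1/m$ almost everywhere on $B+h$.

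Thus $p$ is constant almost everywhere on every ball of radius $r$. Overlapping balls have the same constant, and any two such balls are joined by a finite chain of overlapping ones. Countably many of them cover $\mathbb R^n$, so $p$ is constant almost everywhere. ∎

## 4. Two further consequences

The proofs of Theorems 1 and 2 are complete. This section records what else the chain (2) gives.

### 4.1. The geometric maximal operator

Let
$$
M_0f(x)=\sup_{B\ni x}\exp\langle\log|f|\rangle_B ,
$$
with $\exp(-\infty)=0$. Jensen's inequality gives $M_0f\le Mf$. So (1) for $M_0$ is a formally weaker assumption than (1) for $M$.

**Corollary 3.** *The operator $M_0$ satisfies (1) if and only if $p$ is constant almost everywhere. More precisely, for every ball $B$ and every $t>0$, the function $f=t^{1/p}\chi_B$ satisfies*

$$
\int (M_0f)^p\ \ge\ t^{\,\langle p\rangle_B\langle1/p\rangle_B-1}\int f^p ,
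$$

*and the exponent of $t$ is positive unless $p$ is constant almost everywhere on $B$.*

**Proof.** With $m=\langle1/p\rangle_B$ we have $\exp\langle\log f\rangle_B=t^m$, so $M_0f\ge t^m$ on $B$. By (J), $\int(M_0f)^p\ge|B|\,t^{m\langle p\rangle_B}$, while $\int f^p=t|B|$. This is the stated bound. The identity in (3) gives the claim about the exponent, so letting $t\to\infty$ shows that (1) fails for nonconstant $p$. For constant $p$, (1) follows from $M_0f\le Mf$. ∎

The test functions $t\chi_E$ of the earlier proofs cannot give this result. The geometric mean of $t\chi_E$ over a ball $B$ is $t$ if $|B\setminus E|=0$, and is $0$ otherwise. The union of the balls with $|B\setminus E|=0$ is the union of countably many of them, so it lies in $E$ up to a null set. Therefore $M_0(t\chi_E)\le t\chi_E$ almost everywhere. On these functions, $M_0$ satisfies (1) with $c=1$ for *every* exponent $p$.

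### 4.2. Unbounded exponents, subsets and additive constants

Cruz-Uribe, Di Fratta and Fiorenza [1] extended the necessity part of Theorem 1 as follows. Let $\Omega\subset\mathbb R^n$ have positive measure, and let $p:\Omega\to[1,\infty)$ be measurable and possibly unbounded. Suppose that

$$
\int_\Omega(Mf)^p\le c\int_\Omega|f|^p+c_0
$$

for all locally integrable $f$ vanishing outside $\Omega$. Then $p$ is constant almost everywhere on $\Omega$.

Our proof covers this as well. Take $N$ so large that $S=\{x\in\Omega:|x|<N,\ p(x)\le N\}$ has positive measure. Put

$$
m=\langle1/p\rangle_S,\qquad f=t^{1/p}\chi_S,\qquad \delta=|S|/|B(0,N)| .
$$

Then $Mf\ge\delta\langle f\rangle_S\ge\delta t^m$ on $S$, and (2) becomes
$$
(\delta t^m)^{\langle p\rangle_S}\le ct+c_0/|S| .
$$
Letting $t\to\infty$ gives $m\langle p\rangle_S\le1$. By (3), with averages over $S$, the exponent $p$ is constant almost everywhere on $S$. These sets increase to $\Omega$ as $N\to\infty$, which proves the claim.
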